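\documentclass{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{prop}{Proposition}[section]
\newtheorem{set}[prop]{Setting}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{ex}[prop]{Example}
\newcommand{\m}{\mathfrak m}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\pf}{\noindent Proof. }
\newcommand{\fine}{\quad$\diamond$\medskip}
\begin{document}

\begin{center}
{\LARGE The multiplicities of semigroup rings\\[2mm] with decreasing Hilbert function.}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent We characterize the pairs $(e,\ell)$ such that some numerical semigroup ring of multiplicity $e$ has Hilbert function decreasing at level $\ell\ge2$: such a ring exists if and only if $\Z/e\Z$ contains a Sidon set of order $\ell+1$ with three elements. We compute the least multiplicity at every level. It is $13,19,30,37,49,\dots$, and it is asymptotic to $\frac34\ell^2$. From level $4$ on, the minimum is attained by a Gorenstein ring. We also prove that the Hilbert function is non-decreasing for every monomial curve in $4$-space which has an equation of order two.
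\end{abstract}

\noindent{\footnotesize{\it Keywords}: Numerical semigroup, Hilbert function, Gorenstein ring, Sidon set.\\
{\it Mathematics Subject Classification}: Primary 13H10; Secondary 14H20, 11B13.}

\section{Introduction.}

Let $(R,\m)$ be a one-dimensional Cohen--Macaulay local ring, of multiplicity $e$ and embedding dimension $v$. Its Hilbert function $H_R(j)=\dim\m^j/\m^{j+1}$ is bounded by $e$ and eventually equal to $e$, but it may {\it decrease at level} $\ell$, which means that $H_R(\ell)<H_R(\ell-1)$. This is impossible when $v\le3$, as Sally conjectured and Elias proved \cite{e}, and it is possible when $v=4$ \cite{gr}. For semigroup rings $R=k[[S]]$ the first examples are in \cite{hw}, \cite{es}. Gorenstein ones, which answer a problem of Rossi \cite{ro}, were found in \cite{ost}. On the other hand $H_R$ is non-decreasing for:
$\bullet$ several classes of four-generated semigroups \cite{am}, \cite{pt}, \cite{cjz}, \cite{s}\,
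$\bullet$ certain gluings \cite{ams}\,
$\bullet$ semigroups in which few elements skip a level when $e$ is added \cite{ddm}.

The work closest to ours is by Oneto and Tamone \cite{ot}, who ask how small a semigroup with decreasing $H_R$ can be. They describe the cases $v=e-3$ and $v=e-4$, and they prove that $e\ge13$ when $v=e-3$. Their examples at levels $2,3,4$ include the multiplicities $13,19,30$.

Here we solve the problem of the multiplicity at all levels and with no hypothesis on $v$. Three elements of an abelian group form a {\it $B_d$-triple} (a Sidon set of order $d$) if the $\binom{d+2}2$ sums of $d$ of them, repetitions allowed, are distinct. For $\ell\ge2$ put $n=\ell+2$ and
$$
e(\ell)=\begin{cases}
(3n^2+1)/4&\text{if $n$ is odd},\\
3n^2/4+1&\text{if } n\equiv0\pmod4,\\
3n^2/4+4&\text{if } n\equiv2\pmod4,\ n\ne6,\\
30&\text{if } n=6.
\end{cases}
$$
The first values are $13,19,30,37,49,61,79,91,109$.

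\medskip\noindent{\bf Main Theorem.} {\it Let $\ell\ge2$.
\begin{enumerate}
\item There is a numerical semigroup of multiplicity $e$ whose Hilbert function decreases at level $\ell$ if and only if $\Z/e\Z$ contains a $B_{\ell+1}$-triple.
\item The least such $e$ is $e(\ell)$.
\item If $\ell\ge4$, then $e(\ell)$ is also the least multiplicity of a symmetric semigroup whose Hilbert function decreases at level $\ell$.
\end{enumerate}}

\noindent In particular the multiplicities $13,19,30$ found in \cite{ot} are optimal among all semigroups. Since $k[[S]]$ is Gorenstein exactly when $S$ is symmetric, part 3 says that from level $4$ on the Gorenstein hypothesis does not improve the bound.

The key step is in Section 2. We show that if $H_R$ decreases at level $\ell$ and $e<(\ell+1)(\ell+3)$, then three generators of $S$ satisfy no relation in the tangent cone up to degree $\ell+1$, see (\ref{plane}). In Section 3 we find the smallest cyclic groups containing a $B_d$-triple (\ref{cyclic}). In Section 4 we construct the semigroups and prove the Main Theorem, see (\ref{main}) and (\ref{gor}). We also obtain Gorenstein examples of every multiplicity $e\ge25$.

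Section 5 concerns the embedding dimension. Whether Sally's conjecture holds for monomial curves in $4$-space is an open question \cite{ddm}, \cite{s}. We prove it for all the curves having an equation of order two (\ref{four}). We do not settle the general four-generated case, nor do we determine the least multiplicity of a symmetric example at the levels $2$ and $3$.

\section{Preliminaries.}

\begin{set}\label{set}
{\rm Let $S$ be a numerical semigroup minimally generated by $e=n_1<\dots<n_v$. Let $M=S\setminus\{0\}$, $R=k[[S]]$ and $G=\bigoplus_j\m^j/\m^{j+1}$, and let $x_i\in G_1$ be the class of $t^{n_i}$. For $A\subseteq\N$ we write $jA$ for the set of sums of $j$ elements of $A$.
\begin{enumerate}
\item The {\it order} of $s\in M$ is the largest $j$ with $s\in jM$, and $0$ has order $0$. Then $H_R(j)$ is the number of elements of order $j$. It does not depend on $k$, so we take $k=\C$ and also write $H_S$. Distinct elements of the same order are incongruent modulo $e$.
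\item The {\it value} of a monomial $X^u$ in $X_1,\dots,X_v$ is $\sum u_in_i$. We write $m\sim m'$ if two monomials have the same value. We call $X^u$ {\it maximal} if its degree is the order of its value. The element $x^u\in G$ is zero if $X^u$ is not maximal, and otherwise it depends only on the value.
\item Let $\prec$ be the degree lexicographic order. We denote by $\widehat m$ the largest monomial with the same value as $m$, and we call $m$ {\it standard} if $m=\widehat m$. Divisors of standard monomials are standard, and $H_R(j)$ is the number of standard monomials of degree $j$.
\item $S$ is {\it symmetric} if there is an integer $f$ such that, for all $s\in\Z$, exactly one of $s$ and $f-s$ lies in $S$. Then $f$ is the Frobenius number of $S$. We allow $S=\N$, with $f=-1$.
\end{enumerate}}
\end{set}

The following elementary remark is our starting point.

\begin{lemma}\label{two}
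If $H_R$ decreases at level $\ell$, then $G_{\ell+1}\ne aG_\ell+bG_\ell$ for all $a,b\in G_1$.
\end{lemma}
\pf Suppose that equality holds, and lift $a,b$ to non-zero elements of $\m$. By Nakayama's lemma $\m^{\ell+1}=(a,b)\m^\ell$. Hence multiplication by $b$ maps $\m^\ell/a\m^{\ell-1}$ onto $\m^{\ell+1}/a\m^\ell$. For every $j$ the module $\m^j/a\m^j$ has the same length as $R/aR$, so
$$H_R(j)={\rm length}(R/aR)-{\rm length}(\m^{j+1}/a\m^j).$$
Therefore $H_R(\ell)\ge H_R(\ell-1)$.\fine

\section{Structure of the elements of order $\ell+1$.}

By (\ref{two}) and the theorem of Eakin and Sathaye \cite{es}, a decrease at level $\ell$ forces $H_R(\ell+1)\ge\binom{\ell+3}2$. We need to know the structure of $S$ up to about twice this bound. We obtain it by the classical device of differentiating with respect to the coefficients of general linear forms.

Let $L=\C(\alpha_1,\dots,\alpha_v,\beta_1,\dots,\beta_v)$ be a field of rational functions. On $L[X_1,\dots,X_v]$ consider the operators
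$$\partial_r=\partial/\partial X_r,\qquad \Phi=\textstyle\sum_r\alpha_r\partial_r,\qquad \Psi=\sum_r\beta_r\partial_r .$$

\begin{lemma}\label{diff}
Let $W$ be a subspace of $\C[X_1,\dots,X_v]_d$, with $d\ge2$, and let $0\ne g\in W\otimes_\C L$ satisfy $\Phi g=\Psi g=0$. Let $h_j$ be the dimension of the $L$-span of the derivatives $\partial^\mu g$, $|\mu|=j$. Then
\begin{enumerate}
\item $\dim W\ge\sum_{j=0}^d(j+1)h_j$.
\item If $\dim W<d(d+2)$, then $g$ is a scalar multiple of the $d$-th power of a linear form which involves at least three variables.
\end{enumerate}
\end{lemma}
\pf {\it 1}. For multi-indices $\mu,\nu$ let $D^\mu$ and $E^\nu$ be the partial derivatives with respect to the $\alpha$'s and to the $\beta$'s. They preserve $W\otimes L$. Moreover $D^\mu$ commutes with $\Psi$, and $E^\nu$ commutes with $\Phi$. If $\Phi g'=0$, Leibniz's rule gives
$$\Phi D^\mu g'=-\textstyle\sum_r\mu_r\,\partial_rD^{\mu-\varepsilon_r}g',$$
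where $\varepsilon_r$ is the $r$-th unit vector. By induction on $i=|\mu|$ we get
$$\Phi^iD^\mu g'=(-1)^i\,i!\,\partial^\mu g',\qquad \Phi^{i+1}D^\mu g'=0 .$$
The same holds for $\Psi$ and $E^\nu$. So, for $|\mu|=i$ and $|\nu|=j$, the form $D^\mu E^\nu g$ is killed by $\Phi^{i+1}$ and by $\Psi^{j+1}$, while
$$\Phi^i\Psi^jD^\mu E^\nu g=(-1)^{i+j}\,i!\,j!\,\partial^{\mu+\nu}g .$$
Let $W_{ij}\subseteq W\otimes L$ be the $L$-span of the forms $D^\mu E^\nu g$ with $|\mu|=i$, $|\nu|=j$. The operator $\Phi^i\Psi^j$ maps $W_{ij}$ onto a space of dimension $h_{i+j}$. It kills every other $W_{i'j'}$ with $i'+j'\le i+j$, because then $i'<i$ or $j'<j$. Thus, if we add the spaces $W_{ij}$ one at a time in order of increasing $i+j$, each of them raises the dimension by at least $h_{i+j}$. This proves {\it 1}.

{\it 2}. The sequence $(h_j)$ is the Hilbert function of the Artinian Gorenstein algebra apolar to $g$, so $h_j=h_{d-j}$. If $h_j\ge2$ for all $1\le j\le d-1$, then by {\it 1}
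$$\dim W\ge1+2(2+3+\dots+d)+(d+1)=d(d+2).$$
Hence $h_j=1$ for one such $j$. Macaulay's theorem gives $h_{d-1}=1$, so $h_1=1$ and $g=c\,(\sum_r\lambda_rX_r)^d$ with $c,\lambda_r\in L$. Now $\sum\alpha_r\lambda_r=\sum\beta_r\lambda_r=0$. Since $\alpha_r\beta_s-\alpha_s\beta_r\ne0$ for $r\neq s$, at least three of the $\lambda_r$ are non-zero.\fine

\begin{thm}\label{plane}
Assume that $H_R$ decreases at level $\ell$ and that $H_R(\ell+1)<(\ell+1)(\ell+3)$. Then there are three minimal generators of $S$ whose $\binom{\ell+3}2$ sums of $\ell+1$ terms are distinct elements of order $\ell+1$. In particular their classes form a $B_{\ell+1}$-triple in $\Z/e\Z$.
\end{thm}
\pf Let $d=\ell+1$. Say that a subspace of $\C[X_1,\dots,X_v]_d$ has property (P) if, for all $a,b\in\C^v$, it contains a non-zero form killed by $\sum a_r\partial_r$ and by $\sum b_r\partial_r$. This property is invariant under linear changes of variables. It is also a closed condition on the Grassmannian, since for each $(a,b)$ it says that a linear map is not injective.

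For $s\in S$ of order $d$ put $g_s=\sum X^u/u!$, where the sum is over the maximal monomials of value $s$. Let $V$ be the span of the forms $g_s$. We claim that $V$ has (P). Given $a,b$, by (\ref{two}) there is a non-zero functional $\varphi$ on $G_d$ which vanishes on $(\sum a_rx_r)G_\ell+(\sum b_rx_r)G_\ell$. By (\ref{set}.2) the form $g=\sum_{|u|=d}\varphi(x^u)X^u/u!$ is a non-zero element of $V$, and
$$\Big(\sum_r a_r\partial_r\Big)g=\sum_{|u|=\ell}\varphi\Big(x^u\sum_r a_rx_r\Big)X^u/u!=0 .$$
The same holds for $b$, and the claim follows.

Now we pass to initial terms, as is done for reduction numbers in \cite{co}. Choose integer weights $\omega_r$ which order the monomials of degree $d$ as $\prec$ does. Substitute $z^{\omega_r}X_r$ for $X_r$, and let $z\to\infty$. Then $V$ tends to the span $W$ of the standard monomials of degree $d$. Hence $W$ has (P), and $\dim W=H_R(d)<d(d+2)$.

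The matrix of $(\Phi,\Psi)$ on $W\otimes L$ has polynomial entries. By (P) its minors of size $\dim W$ vanish at every point of $\C^{2v}$, so they are zero. Thus some non-zero $g\in W\otimes L$ is killed by $\Phi$ and $\Psi$. By (\ref{diff}.2) there are three variables such that all the monomials of degree $d$ in them occur in $g$. These monomials are therefore standard, which is the first assertion. The second follows from (\ref{set}.1).\fine

\section{$B_d$-triples in cyclic groups.}

A $B_d$-triple amounts to a lattice packing of a discrete triangle; see \cite{kt}, where arbitrary finite abelian groups are considered. The coefficient $3/4$ in $e(\ell)$ reflects the density $2/3$ of the densest lattice packing of triangles \cite{f}. We need the exact bound for cyclic groups, and we include a proof.

\begin{prop}\label{cyclic}
Let $\ell\ge2$. If $\Z/e\Z$ contains a $B_{\ell+1}$-triple, then $e\ge e(\ell)$.
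\end{prop}
\pf Let $r_1,r_2,r_3$ be the triple and let $n=\ell+2$. Put
$$\Lambda_0=\{u\in\Z^3\mid u_1+u_2+u_3=0\},\qquad\Lambda=\{u\in\Lambda_0\mid\textstyle\sum u_ir_i=0\}.$$
The group $\Lambda_0/\Lambda$ embeds in $\Z/e\Z$, so it is cyclic, of order $e'\le e$. For $u\in\Lambda_0$ the norm $\|u\|=\max|u_i|$ equals the sum of the positive entries. Hence the hypothesis says that $\|u\|\ge n$ for all non-zero $u\in\Lambda$. Choose a basis $u,u'$ of $\Lambda$ with $\|u\|+\|u'\|$ minimal, and let $c=\|u\|\le c'=\|u'\|$. Then $\|u'\pm u\|\ge c'$.

\medskip\noindent{\it Step 1.} Say that a vector has {\it type} $i$ if the $i$-th entry is its only positive entry. After a change of signs, both $u$ and $u'$ have a type. If the types agree and no entry is zero, then $\|u'-u\|<c'$, which is impossible. If a vector has a zero entry, changing its sign changes its type. So we can assume that the types differ, and after permuting the coordinates
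$$u=(c,\,-p,\,p-c),\qquad u'=(-q,\,c',\,q-c'),\qquad0\le p\le c,\quad0\le q\le c'.$$
Then $e'=cc'-pq$, and $\gcd(c,c',p,q)=1$ because $\Lambda_0/\Lambda$ is cyclic.

\medskip\noindent{\it Step 2.} If $pq=0$, then $e'\ge n^2\ge e(\ell)$. Let $pq>0$. The first two entries of
$$u+u'=(c-q,\ c'-p,\ p+q-c-c')$$
have absolute value less than $c'$. Hence $c+c'-p-q\ge c'$, that is, $p+q\le c$. If $c'>n$, then
$$e'\ge c\,(c'-c/4)\ge n\,(c'-n/4)\ge3n^2/4+n\ge e(\ell).$$

\noindent{\it Step 3.} We are left with $c=c'=n$, so that $e'=n^2-pq$ with $p+q\le n$ and $\gcd(n,p,q)=1$. If $n$ is odd, then $pq\le(n^2-1)/4$ and we are done. Let $n=2r$, $r\ge2$. If $p+q<n$, then $pq\le r(r-1)$ and $e'\ge3r^2+r\ge e(\ell)$. Otherwise $\{p,q\}=\{r-\tau,r+\tau\}$ with $\tau\ge0$, and $e'=3r^2+\tau^2$. The condition on the greatest common divisor excludes $\tau=0$, and it excludes $\tau=1$ when $r$ is odd. Again $e'\ge e(\ell)$.\fine

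For a numerical semigroup $T$ and $0\ne e\in T$ let $Ap(T,e)=\{s\in T\mid s-e\notin T\}$ be the Ap\'ery set. It has one element in each class modulo $e$. The bound of (\ref{cyclic}) is attained inside the Ap\'ery set of a symmetric semigroup.

\begin{lemma}\label{opt}
Let $\ell\ge2$ and $e=e(\ell)$. There are coprime positive integers $a,b$ such that, for $T=\langle a,b\rangle$ and $A=\{0,a,b\}$,
$$e\in T,\qquad(\ell+1)A\subseteq Ap(T,e),\qquad|(\ell+1)A|=\tbinom{\ell+3}2 .$$
\end{lemma}
\pf Let $n=\ell+2$. If $n=6$ take $a=3$, $b=7$. The numbers $3i+7j$ with $i+j\le5$ are distinct. The only ones which are at least $30$ are $31$ and $35$, and $1,5\notin T$.

If $n\ne6$ let $p,q$ be $(n\pm1)/2$, or $n/2\pm1$, or $n/2\pm2$, according as $n$ is odd, or $n\equiv0$, or $n\equiv2\pmod4$. Then $p+q=n$, $\gcd(p,n)=1$ and $e=n^2-pq=p^2+qn$. Take $a=p$, $b=n$. Every integer is uniquely $ip+jn$ with $0\le i<n$, and it lies in $T$ exactly when $j\ge0$. So the numbers $s=ip+jn$ with $i,j\ge0$ and $i+j<n$ are distinct. If $i\ge p$, then $j<q$ and $s-e=(i-p)p+(j-q)n\notin T$. If $i<p$, then $s-e=(i+q)p+(j-n)n\notin T$.\fine

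\section{Decrease of the Hilbert function: the possible multiplicities.}

\subsection{Arbitrary semigroups.}

\begin{set}\label{TA}
{\rm Let $T$ be a numerical semigroup, let $0\ne e\in T$, and let $A$ be a finite subset of $T$ containing $0$. We put
$$S=\{0\}\cup(e+A)\cup(2e+T).$$
This is a numerical semigroup of multiplicity $e$. By induction, for all $j\ge1$,
\begin{equation}\label{jM}
jM=(je+jA)\cup\big((j+1)e+T\big),\qquad(j+1)M=(e+A)+jM .
\end{equation}}
\end{set}

The model is the semigroup $\langle13,19,24,44,49,54,55,59,60,66\rangle$ of \cite{mt}, analysed in \cite{ot}. It is the case $e=13$, $T=\langle6,11,13\rangle$, $A=\{0,6,11\}$.

\begin{prop}\label{hf}
In Setting \ref{TA}, for all $j\ge1$,
$$H_S(j)=e-\big|Ap(T,e)\cap\big((j+1)A\setminus jA\big)\big| .$$
In particular, let $|A|=3$ and assume that $(\ell+1)A$ consists of $\binom{\ell+3}2$ elements of $Ap(T,e)$. Then $H_S(j)=e-j-2$ for $1\le j\le\ell$.
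\end{prop}
\pf Let $\omega\in Ap(T,e)$. By (\ref{jM}), the least element of $jM$ congruent to $\omega$ modulo $e$ is $je+\omega$ if $\omega\in jA$, and it is $(j+1)e+\omega$ otherwise. Hence $jM\setminus(j+1)M$ has no element in this class if $\omega\in(j+1)A\setminus jA$, and exactly one in the other cases. This proves the formula. Under the last hypothesis, for $j\le\ell+1$ the set $jA$ consists of $\binom{j+2}2$ elements of $Ap(T,e)$.\fine

\begin{thm}\label{main}
For $\ell\ge2$ and $e\ge1$ the following conditions are equivalent:
\begin{enumerate}
\item Some numerical semigroup of multiplicity $e$ has Hilbert function decreasing at level $\ell$.
\item $\Z/e\Z$ contains a $B_{\ell+1}$-triple.
\item Some numerical semigroup of multiplicity $e$ and embedding dimension $e-3$ has Hilbert function decreasing at each of the levels $2,\dots,\ell$.
\end{enumerate}
The least $e$ for which they hold is $e(\ell)$.
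\end{thm}
\pf Let $d=\ell+1$.

${\it1}\Rightarrow{\it2}$. If $e<d(d+2)$, then $H_R(d)<d(d+2)$ and we apply (\ref{plane}). If $e\ge d(d+2)$, then $\{0,1,d+1\}$ is a $B_d$-triple, since the integers $i+(d+1)j$ with $i+j\le d$ are distinct and lie in $[0,e)$.

${\it2}\Rightarrow{\it3}$. After a translation the triple is represented by $0<r<r'<e$. Put
$$a=de+r,\qquad b=de+r',\qquad A=\{0,a,b\},\qquad T=\langle e,a,b\rangle\cup\{s\in\N\mid s\ge d(d+1)e\}.$$
The set $dA$ consists of $\binom{d+2}2$ integers which are incongruent modulo $e$ and less than $d(d+1)e$. Suppose that $s\in dA$ and $s-e\in T$. Then $s=me+s'$, where $m\ge1$ and $s'$ is a sum of copies of $a$ and $b$. This sum has at most $d$ terms, because $a,b>de$. So $s'$ is a second element of $dA$ in the class of $s$, which is impossible. Thus $dA\subseteq Ap(T,e)$, and (\ref{hf}) gives {\it3}.

${\it3}\Rightarrow{\it1}$ is obvious. The last assertion follows from (\ref{cyclic}), (\ref{opt}) and (\ref{hf}).\fine

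\begin{coro}
Let $S$ be any numerical semigroup of multiplicity $e$. Then $H_S(\ell-1)\le H_S(\ell)$ for all $\ell\ge1$ with $\ell\ge2\sqrt{e/3}-2$. Semigroups of multiplicity $e$ with decreasing Hilbert function exist if and only if $e\ge13$.
\end{coro}
\pf There is no decrease at level $1$, and $e(\ell)>3(\ell+2)^2/4\ge12$ for $\ell\ge2$. The set $\{0,1,4\}$ is a $B_3$-triple modulo every $e\ge13$.\fine

\subsection{Symmetric semigroups.}

When $T$ is symmetric, a few elements can be removed from $S$ so that it becomes symmetric, while its Hilbert function stays the same from degree $3$ on.

\begin{prop}\label{sym}
In Setting \ref{TA} assume that $T$ is symmetric with Frobenius number $f$, that $A\ne\{0\}$ and that $4A\subseteq Ap(T,e)$. Put
$$F=f+4e,\qquad E=\{0\}\cup(e+A),\qquad S'=S\setminus(F-E).$$
Then $S'$ is a symmetric numerical semigroup of multiplicity $e$, and
$$H_{S'}(2)=H_S(2)-1,\qquad H_{S'}(j)=H_S(j)\quad\text{for all }j\ge3 .$$
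\end{prop}
\pf Let $U=2e+T$, so that $S=E\cup U$. Since $T$ is symmetric, $U$ contains exactly one of $s$ and $F-s$, for each $s\in\Z$. Since $A\subseteq Ap(T,e)$, we have $E\cap U=\emptyset$. Thus $S'$ is obtained from $U$ by exchanging $F-s$ with $s$ for $s\in E$, and
\begin{equation}\label{one}
S'\text{ contains exactly one of $s$ and $F-s$, for each }s\in\Z .
\end{equation}

Let $M'=S'\setminus\{0\}$. Then $2M'\subseteq2M=(2e+2A)\cup(3e+T)$, and $F\notin2M'$ by (\ref{one}). Let $a\in A$. The number $F-e-a$ is not in $3e+T$, because $f-a\notin T$. It is not in $2e+2A$ either: otherwise $f+e\in3A$, whereas
$$f+e=\max Ap(T,e)\ge\max4A>\max3A .$$
Hence $2M'\subseteq S'$. So $S'$ is a semigroup, it has multiplicity $e$, and it is symmetric by (\ref{one}).

Now let $b=\max A$ and $0\ne a\in A$. Then $a+b\in Ap(T,e)\setminus A$, so $e+a+b\notin S$. Therefore $F-e-a-b$ lies in $U$ and in $S'$, hence in $M'$. It follows that
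$$F-a=(F-e-a-b)+(e+b)\in2M',\qquad F+e=(F-e-2b)+2(e+b)\in3M'.$$
The elements of $3e+T=e+U$ other than these and $F$ lie in $e+M'$. Since $e+A\subseteq M'$, we get $2M'=2M\setminus\{F\}$. As $F+e\in3M'$, formula (\ref{jM}) gives $3M'=3M$, and then $jM'=jM$ for all $j\ge3$. Finally $F=3e+(f+e)$ lies in $2M$ but not in $3M=3M'$. The assertions on $H_{S'}$ follow.\fine

\begin{thm}\label{gor}
\begin{enumerate}
\item For every $\ell\ge4$, the least multiplicity of a Gorenstein semigroup ring whose Hilbert function decreases at level $\ell$ is $e(\ell)$.
\item For every $e\ge25$ there is a Gorenstein semigroup ring of multiplicity $e$ whose Hilbert function decreases at level $3$.
\end{enumerate}
\end{thm}
\pf {\it1}. The lower bound is in (\ref{main}). The semigroup $T$ of (\ref{opt}) is symmetric, since it has at most two generators. By (\ref{hf}) and (\ref{sym}) we have $H_{S'}(j)=e(\ell)-j-2$ for $3\le j\le\ell$.

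{\it2}. Take $T=\N$ and $A=\{0,1,5,6\}$. For $j\le4$ the set $jA=\{i+5i'\mid0\le i,i'\le j\}$ has $(j+1)^2$ elements, all less than $e$. By (\ref{hf}) and (\ref{sym}), $H_{S'}(2)=e-8$ and $H_{S'}(3)=e-9$.\fine

\begin{ex}
{\rm\begin{enumerate}
\item For $e=25$, (\ref{gor}.2) gives the symmetric semigroup
$$\langle25,26,30,31,53,54,58,59,63,64,65,66,67,70,71,72\rangle .$$
Its Frobenius number is $99$ and its Hilbert function is $[1,16,{\bf17,16},25\rightarrow]$.
\item For $\ell=4$, (\ref{gor}.1) gives the symmetric semigroup
$$\big(\{0,30,33,37\}\cup(60+\langle3,7\rangle)\big)\setminus\{94,98,101,131\}.$$
Its Hilbert function is $[1,24,25,{\bf25,24},25,27,29,30\rightarrow]$. No semigroup of smaller multiplicity, symmetric or not, has a decrease at level $4$.
\end{enumerate}}
\end{ex}

\section{The case $v=4$: curves with an equation of order two.}

When $v=4$, the monomial curve has an equation of order two exactly when $H_R(2)<10$, that is, when some $n_i+n_j$ (with $i=j$ allowed) has a second expression as a sum of generators. This class contains the balanced semigroups, where $n_1+n_4=n_2+n_3$, treated in \cite{pt}, \cite{cjz}. Here the second expression may have any length. We begin with a lemma on monomial ideals; $|J_r|$ denotes the number of monomials of degree $r$ in $J$.

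\begin{lemma}\label{six}
Let $J\subseteq k[x,y,z]$ be a monomial ideal. Assume that its minimal generators of degree at most $r$ have pairwise distinct supports, each consisting of one or two variables. Then $|J_r|-|J_{r-1}|\le2r+2$.
\end{lemma}
\pf We can discard the generators of degree greater than $r$. The number $\delta(J)=|J_r|-|J_{r-1}|$ counts the monomials of degree $r$ in $J\setminus zJ$, and the same holds with $x$ or $y$ in place of $z$. Hence $\delta(J'+J'')\le\delta(J')+\delta(J'')$, and $\delta(J')\le r+1$ if the generators of $J'$ involve only two variables. This bound also holds if $J'$ has two generators, of degrees $d_1,d_2\le r$. Indeed their least common multiple has degree $d_3\le d_1+d_2$, and
$$\delta(J')=(r+1-d_1)+(r+1-d_2)-\max\{0,r+1-d_3\}\le r+1 .$$
If one of the six possible supports does not occur, then $J$ is the sum of two ideals of these kinds, and we are done.

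Assume that all six occur. Among the six exponents of the three mixed generators take the smallest. Name the variables so that it is the exponent $b$ of a generator $y^bz^{p}$. Two of the other generators are $x^az^q$ and $z^c$, with $c>p,q$. At most $r+1$ monomials of degree $r$ are not divisible by $z$. So it is enough to show that $J\setminus zJ$ contains at most $r+1$ monomials $x^iy^jz^h$ of degree $r$ with $h>0$. For such a monomial, $h$ is the exponent of $z$ in each generator which divides it.

Let $p\le q$. At most $r+1-b-p$ of these monomials are divisible by $y^bz^p$. The others have $j<b$ and $h\in\{q,c\}$. The total is at most $r+1+b-p\le r+1$.

Let $q<p$. At most $r+1-a-q$ of them are divisible by $x^az^q$. The others have either $h=p$ and $i<a$, or $h=c$ and $j<b$. The total is at most $r+1-q+b\le r+1$.\fine

In Case 3 below we replace a maximal monomial by one of its divisors, as is done in \cite{cjz} and \cite{ddm}. The new point is to do so twice, in the directions prescribed by the equation of order two.

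\begin{thm}\label{four}
If $v=4$ and $H_R(2)<10$, then $H_R$ is non-decreasing.
\end{thm}
\pf Write $G=P/I^*$ with $P=k[X_1,\dots,X_4]$, and let $N$ be the ideal spanned by the non-standard monomials. It contains a monomial of degree two and no variable. We fix $\ell\ge2$ and show that $H_R(\ell)\ge H_R(\ell-1)$.

\medskip\noindent{\it Case 1: no variable divides all the monomials of $N_\ell$.} Each such monomial $m$ is the $\prec$-smallest term of an element of $I^*_\ell$, namely $m$ or $m-\widehat m$. So the elements of $I^*_\ell$ have no common factor. Take $0\ne g\in I^*_2$. As $k$ is infinite, some $g'\in I^*_\ell$ is coprime to $g$. For general linear forms $a,b$ the ring $P/(g,g',a,b)$ is an Artinian complete intersection of socle degree $\ell$. Hence $G_{\ell+1}=aG_\ell+bG_\ell$, and (\ref{two}) applies.

\medskip From now on we call the variables $x,y,z,w$, and we assume that $w$ divides all the monomials of $N_\ell$. Then:
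\begin{enumerate}
\item[$(a)$] every monomial in $x,y,z$ of degree at most $\ell$ is standard;
\item[$(b)$] if $m\in N$ has degree at most $\ell$, the exponent of $w$ in $\widehat m$ is smaller than in $m$.
\end{enumerate}
For $(b)$, note that $m/\gcd(m,\widehat m)$ is not standard, so it is divisible by $w$. By $(a)$ we can assume that either $w^2\in N$ or $wx\in N$.

\medskip\noindent{\it Case 2: $w^2\in N$.} Let $J$ be the ideal spanned by the monomials $p$ in $x,y,z$ with $wp\in N$. By $(a)$,
$$H_R(\ell)-H_R(\ell-1)=(\ell+1)+\ell-\big(|J_{\ell-1}|-|J_{\ell-2}|\big).$$
So it suffices to check the hypothesis of (\ref{six}) for $r=\ell-1$. Let $p$ be a minimal generator of $J$ of degree at most $\ell-1$; we have $p\ne1$. By $(b)$, $\widehat{wp}$ is a monomial in $x,y,z$. It is not $1$, and it is coprime to $p$ by the minimality of $p$. Hence $p$ involves at most two variables.

Suppose that two such generators $p_1\ne p_2$ have the same support. They are not pure powers, so we can assume that the support is $\{x,y\}$. Then $\widehat{wp_i}=z^{c_i}$, say with $c_1\le c_2$, and $p_2\sim p_1z^{c_2-c_1}$. These are distinct monomials in $x,y,z$. The smaller one is not standard and has degree at most $\deg p_2$, against $(a)$.

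\medskip\noindent{\it Case 3: $wx\in N$.} Since $w$ and $x$ are standard, $\widehat{wx}$ is a monomial in $y,z$. It has degree at least two, so it is divisible by a product $t_1t_2$ with $t_1,t_2\in\{y,z\}$. Let $\Sigma_j$ be the set of standard monomials of degree $j$ not divisible by $x$, and let $Y=\{q\in\Sigma_{\ell-2}\mid wq\in\Sigma_{\ell-1}\}$. A standard monomial divisible by $x$ is not divisible by $w$. So by $(a)$
$$H_R(\ell)=\tbinom{\ell+1}2+|\Sigma_\ell|,\qquad H_R(\ell-1)=\tbinom{\ell}2+\ell+|Y|,$$
and we must prove that $|Y|\le|\Sigma_\ell|$.

Call a monomial $m$ {\it safe} if no $m'\sim m$ with $m'\succeq m$ is divisible by $x$. If $m$ is safe, then so are its divisors, and so is each such $m'$. For $q\in Y$ the monomial $q\,\widehat{wx}$ is safe. Indeed, if $xh\sim q\,\widehat{wx}$ and $xh\succeq q\,\widehat{wx}\succ qwx$, then $h\sim qw$ and $h\succ qw$, whereas $qw$ is standard. Hence $t_1t_2q$ is safe.

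\medskip\noindent{\it Claim.} Let $\{t,t'\}=\{y,z\}$ and $1\le r\le\ell$. Let $Z$ be a set of standard monomials of degree $r-1$ such that $tq$ is safe for all $q\in Z$. Then the monomials $\widehat{tq}$, $q\in Z$, have together at least $|Z|$ divisors of degree $r$.

\medskip If $tq$ is standard, we assign $tq$ to $q$. Otherwise $\widehat{tq}$ is not divisible by $t$, because $q$ is standard, nor by $x$, because $tq$ is safe. Thus $\widehat{tq}=t'^{\,i}w^j$, where $i+j\ge r$, and $j<r$ by $(b)$. In this case we assign to $q$ the divisor $t'^{\,r-j}w^j$, which is not divisible by $t$. Suppose that $q_1,q_2$ give the same $j$, with exponents $i_1\le i_2$. Then $q_2\sim q_1t'^{\,i_2-i_1}$. Since $q_1,q_2$ are standard of the same degree, $i_1=i_2$ and $q_1=q_2$. So the assignment is injective, and the Claim is proved.

Apply the Claim to $Y$, with $t=t_1$ and $r=\ell-1$. We get a set $Y'$ of at least $|Y|$ standard monomials of degree $\ell-1$, each dividing some $\widehat{t_1q}$ with $q\in Y$. Now $t_2\,\widehat{t_1q}$ is safe, because it has the same value as $t_1t_2q$ and is not smaller. So $t_2q'$ is safe for all $q'\in Y'$. Apply the Claim to $Y'$, with $t=t_2$ and $r=\ell$. We get at least $|Y|$ monomials of degree $\ell$ which are standard and safe, and so belong to $\Sigma_\ell$.\fine

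\begin{thebibliography}{99}\small
\bibitem{am} F. Arslan, P. Mete, {\it Hilbert functions of Gorenstein monomial curves}, Proc. Amer. Math. Soc. 135 (2007), 1993--2002.
\bibitem{ams} F. Arslan, P. Mete, M. \c Sahin, {\it Gluing and Hilbert functions of monomial curves}, Proc. Amer. Math. Soc. 137 (2009), 2225--2232.
\bibitem{co} A. Conca, {\it Reduction numbers and initial ideals}, Proc. Amer. Math. Soc. 131 (2003), 1015--1020.
\bibitem{cjz} T. Cortadellas Ben\'itez, R. Jafari, S. Zarzuela Armengou, {\it On the Ap\'ery sets of monomial curves}, Semigroup Forum 86 (2013), 289--320.
\bibitem{ddm} M. D'Anna, M. Di Marca, V. Micale, {\it On the Hilbert function of the tangent cone of a monomial curve}, arXiv:1506.01797.
\bibitem{es} P. Eakin, A. Sathaye, {\it Prestable ideals}, J. Algebra 41 (1976), 439--454.
\bibitem{e} J. Elias, {\it The conjecture of Sally on the Hilbert function for curve singularities}, J. Algebra 160 (1993), 42--49.
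\bibitem{f} I. F\'ary, {\it Sur la densit\'e des r\'eseaux de domaines convexes}, Bull. Soc. Math. France 78 (1950), 152--161.
\bibitem{gr} S. K. Gupta, L. G. Roberts, {\it Cartesian squares and ordinary singularities of curves}, Comm. Algebra 11 (1983), 127--182.
\bibitem{hw} J. Herzog, R. Waldi, {\it A note on the Hilbert function of a one-dimensional Cohen--Macaulay ring}, Manuscripta Math. 16 (1975), 251--260.
\bibitem{kt} M. Kova\v cevi\'c, V. Y. F. Tan, {\it Improved bounds on Sidon sets via lattice packings of simplices}, SIAM J. Discrete Math. 31 (2017), 2269--2278.
\bibitem{mt} S. Molinelli, G. Tamone, {\it On the Hilbert function of certain rings of monomial curves}, J. Pure Appl. Algebra 101 (1995), 191--206.
\bibitem{ost} A. Oneto, F. Strazzanti, G. Tamone, {\it One-dimensional Gorenstein local rings with decreasing Hilbert function}, arXiv:1602.00334.
\bibitem{ot} A. Oneto, G. Tamone, {\it On semigroup rings with decreasing Hilbert function}, arXiv:1602.00327.
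\bibitem{pt} D. P. Patil, G. Tamone, {\it CM defect and Hilbert functions of monomial curves}, J. Pure Appl. Algebra 215 (2011), 1539--1551.
\bibitem{ro} M. E. Rossi, {\it Hilbert functions of Cohen--Macaulay local rings}, Contemp. Math. 555 (2011), 173--200.
\bibitem{s} N. \c Sahin, {\it On the monotonicity of the Hilbert functions for 4-generated pseudo-symmetric monomial curves}, arXiv:2302.09356.
\end{thebibliography}

\end{document}
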